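\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Ns}{\mathcal N_\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}}

\title[Global branches of nonlinear resonances and BICs]{Global branches of nonlinear resonances and bound states in the continuum in metascreens}
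\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a periodic screen of acoustic resonators with a cubic Kerr nonlinearity beyond the perturbative regime. We first prove that every linear resonance below the first Rayleigh threshold, of any multiplicity and at any contrast, lies on a global branch of nonlinear resonances. This branch either attains every amplitude or approaches the threshold. At high contrast and for positive Kerr coefficients, the subwavelength branches attain every amplitude. We then count the bound states in the continuum (BICs) of a reflection-symmetric screen with $n$ reflected pairs of resonators. For nonnegative Kerr coefficients and under an explicit bound on the contrast, there are at least $n$ pairs of real BICs of every energy. For nonzero coefficients of arbitrary signs and high contrast, we establish an amplitude gap at each subwavelength frequency. For the number of pairs of real antisymmetric BICs below the gap, we prove a lower bound and the optimal upper bound $(3^n-1)/2$. None of these results requires simple eigenvalues. Finally, we show that at finite amplitude the nonlinearity can create BICs that are not protected by symmetry.
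\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A gas bubble in a liquid resonates at a wavelength far larger than its diameter \cite{Minnaert}. For a system of $N$ such resonators, an $N\times N$ capacitance matrix determines the resonant frequencies to leading order in the density contrast $\delta$ \cite{ADH}. Repeating the system periodically along a line or a plane produces a metascreen, whose modes generally lose energy through a propagating diffraction order. A mode for which this loss vanishes is a bound state in the continuum, or BIC. The classical way to obtain one is to impose a symmetry that the propagating order does not share; see \cite{BS,ELV,SV} and, for high-contrast metascreens, \cite{ADHLY}.

In a Kerr medium, the frequency of a mode depends on its amplitude. Nonlinear standing waves on periodic arrays were computed in \cite{YL}, and a nonlinear capacitance system was derived in \cite{AK}. For finite systems and crystals, Ammari and Thalhammer \cite{AT} proved that a nondegenerate solution of this system lifts to an exact solution when $\delta$ is below a threshold depending on that solution. They also proved that bounded families of exact solutions converge to discrete ones. For dielectric resonators, small-amplitude branches near simple modes are studied in \cite{AL,AGL}. Real solutions of nonlinear Helmholtz equations in free space have been obtained at fixed frequency by variational methods \cite{EW}.

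The closest work is that of Ammari and Gao \cite{AG}, whose model we adopt. They show that a simple positive capacitance eigenvalue of a metascreen generates a local branch of nonlinear resonances, and they compute its expansion \cite[Theorem~3.2]{AG}. Their main theorem \cite[Theorem~4.2]{AG} concerns reflection-symmetric screens with $n$ reflected pairs of resonators. It divides the branches into a symmetric class and $n$ antisymmetric branches, and it shows that the latter consist of exact BICs.

These theorems rest on the implicit function theorem. They require simple eigenvalues, a small amplitude, and a sufficiently small contrast. The first requirement excludes some natural designs. In three dimensions, if the unit cell is invariant under a quarter turn, then every antisymmetric capacitance eigenvalue is multiple (Remark~\ref{rem:C4}).

\subsection{Main results}

We remove the three restrictions, and we determine how far the classification of \cite{AG} extends. Throughout, $\omega_\sw$ is the first Rayleigh threshold and $\sigma_1,\dots,\sigma_N$ are the Kerr coefficients.

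We first prove a global continuation theorem (Theorem~\ref{thm:global}). For any contrast and any real Kerr coefficients, every linear resonance with $0<|\omega|<\omega_\sw$ lies on a path-connected branch that either contains resonances of every amplitude or approaches $|\omega|=\omega_\sw$. The multiplicity of the resonance is arbitrary. The theorem holds without symmetry, and also within each symmetry class; antisymmetric branches consist of BICs. If all $\sigma_j>0$ and $\delta$ is below a threshold \emph{independent of the amplitude}, then the subwavelength branches attain every amplitude and are uniformly described by the capacitance system (Theorem~\ref{thm:all}).

We then count real BICs of prescribed energy (Theorem~\ref{thm:energy}). Let $\lambda_n^\ant$ be the largest antisymmetric capacitance eigenvalue and $c_b$ the wave speed in the resonators. Suppose only that
\begin{equation}\label{eq:contrast}
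c_b\sqrt{\delta\lambda_n^\ant}<\omega_\sw .
\end{equation}
If all $\sigma_j\ge0$, there are at least $n$ pairs $\pm u$ of real BICs of \emph{every} energy. For arbitrary signs, the same holds in an explicit range of energies, and a linear BIC frequency of multiplicity $m$ emits at least $m$ distinct curves of real BICs.

Next, we prescribe the frequency (Theorem~\ref{thm:count}). Let $\delta$ be small, let all $\sigma_j\ne0$, and let $n_\pm$ be the numbers of reflected pairs with $\pm\sigma_j>0$. On a frequency interval $(0,\omega_\sharp)$ independent of $\delta$, there is an amplitude gap. Let $\mathfrak n(\omega)$ be the number of pairs of real antisymmetric BICs below the gap, and $m(\omega)$ the number of linear antisymmetric BIC frequencies below $\omega$. Then
\[
|m(\omega)-n_+|\le\mathfrak n(\omega)\le\frac{3^n-1}2,
\]
the lower bound being valid away from the linear frequencies. For $\omega\ge C\sqrt\delta$, the count is exactly $(3^{n_-}-1)/2$. Thus the upper bound is attained in every geometry. Above the gap there are infinitely many BICs as soon as one $\sigma_j$ is positive. If all $\sigma_j<0$, the BICs are uniformly bounded, so a sign condition is necessary for continuation to all amplitudes (Corollary~\ref{cor:ends}).

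Finally, we show that the division into leaky symmetric modes and antisymmetric BICs fails at finite amplitude (Theorem~\ref{thm:self}). For screens whose resonators are symmetric about the midplane, and for open sets of Kerr coefficients, there are exact BICs that need no lateral symmetry. If the screen is reflection symmetric, they can be taken in the symmetric class.

The abstract tools are classical. Theorem~\ref{thm:global} is a Rabinowitz-type alternative \cite{R71}. The idea that a complex parameter and a circle action remove the parity condition on the multiplicity goes back to Ize \cite{Ize,IV}; see \cite{Dancer} for gradient maps. The small-energy multiplicity in Theorem~\ref{thm:energy} is of B\"ohme--Marino type \cite{Bohme}. The exact count in Theorem~\ref{thm:count} comes from an anti-continuum limit in the sense of \cite{MA}. BICs induced by a Kerr nonlinearity were predicted, for a cavity in a photonic waveguide, by Bulgakov and Sadreev \cite{BuS}. From \cite{AG} we take the splitting of the interior field into averages and fluctuations, and the restriction to antisymmetric fields.

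\subsection{Outline}

Section~\ref{sec:setting} sets up the variational problem. Section~\ref{sec:general} constructs the global branches, and Section~\ref{sec:sym} counts the antisymmetric BICs. Section~\ref{sec:self} treats BICs without symmetry protection. Section~\ref{sec:end} records what remains open. The standard results that we use are stated in Appendix~\ref{app}.

\subsection{Notation}

Let $d\in\{2,3\}$ and $x=(x_\ell,x_d)\in\R^{d-1}\times\R$. Set
\[
Y=[-L/2,L/2]^{d-1},\qquad \Lambda^*=(2\pi/L)\mathbb Z^{d-1},\qquad \Omega=Y\times\R,\qquad \Omega_h=Y\times(-h,h).
\]
The resonators $D_1,\dots,D_N$ are connected open sets of class $C^2$, with disjoint closures in the interior of $\Omega_h$. We put $D=\bigcup_jD_j$ and $V=\operatorname{diag}(|D_j|)$. The space $H$ consists of the complex-valued functions in $H^1(\Omega_h)$ that are periodic in $x_\ell$. We write $\|\cdot\|_1$ for the norm of $H^1(D)$ and $(u,v)_D=\int_Du\bar v$.

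For $q\in\C^N$, let $\|q\|=\max_j|q_j|$ and $u_q=\sum_jq_j\chi_{D_j}$. Products, powers and moduli of vectors are taken componentwise, and $\mathbf 1=(1,\dots,1)^\top$. Let $\mathcal X=\{u_q:q\in\C^N\}$, and let $\mathcal Z\subset H^1(D)$ be the space of functions with zero mean on each $D_j$. Every $u\in H^1(D)$ has an orthogonal decomposition $u=u_q+z$ with $z\in\mathcal Z$, and $\|z\|_1\le C\|\nabla z\|_{L^2(D)}$.

\section{Problem setting and preliminaries}\label{sec:setting}

\subsection{Problem formulation}

Fix wave speeds $c_b,c_m>0$, a contrast $\delta>0$, and $\sigma\in\R^N$. Set
\[
k_b=\frac\omega{c_b},\qquad k_m=\frac\omega{c_m},\qquad \hat\omega=\frac{\omega}{c_b\sqrt\delta},\qquad \sigma_D=\sum_j\sigma_j\chi_{D_j},\qquad \Ns[u]=\sigma_D|u|^2u .
\]
The resonance problem is
\begin{equation}\label{eq:pde}
\begin{cases}
\Delta u+k_b^2(u+\Ns[u])=0&\text{in }D,\\
\Delta u+k_m^2u=0&\text{in }\Omega\setminus\overline D,\\
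u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial D,
\end{cases}
\end{equation}
where $+$ denotes the exterior trace and $\nu$ points out of $D$. The field is quasiperiodic with Bloch parameter $\omega a$, for a fixed $a\in\R^{d-1}$ with $|a|<1/c_m$. We put
\[
\tau=(c_m^{-2}-|a|^2)^{1/2},\qquad \omega_\sw=\frac{2\pi c_m}{L(1+c_m|a|)} .
\]
For $|\omega|<\omega_\sw$, the outgoing condition reads
\begin{equation}\label{eq:rayleigh}
u(x)=\sum_{\eta\in\Lambda^*}u_\eta^\pm e^{\ii(\omega a+\eta)\cdot x_\ell}e^{-\gamma_\eta(\omega)(|x_d|-h)},\qquad \pm x_d\ge h,
\end{equation}
where $\gamma_0=-\ii\tau\omega$ and $\gamma_\eta=(|\eta|^2+2\omega a\cdot\eta-\tau^2\omega^2)^{1/2}$ for $\eta\neq0$. The last radicand has two real roots $\omega',\omega''$ of modulus at least $\omega_\sw$, and it equals $|\eta|^2(1-\omega/\omega')(1-\omega/\omega'')$. Hence the principal root $\gamma_\eta$ is holomorphic for $|\omega|<\omega_\sw$ and has positive real part. Moreover, $|\gamma_\eta(\omega)-|\eta||\le C|\omega|$ uniformly in $\eta$.

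A \emph{resonance} is a solution $(\omega,u)$ of \eqref{eq:pde}--\eqref{eq:rayleigh} with $u\neq0$ and $0<|\omega|<\omega_\sw$. It is a \emph{BIC} if $\omega\in(0,\omega_\sw)$ and $u_0^\pm=0$. The field of a BIC decays exponentially in $|x_d|$.

\subsection{Variational formulation}

Let $\phi=(1-\chi)\,a\cdot x_\ell$, where $\chi$ is a smooth real cutoff, compactly supported in the interior of $\Omega_h$ and equal to one near $\overline D$. We replace $u$ by $e^{-\ii\omega\phi}u$, which is periodic and unchanged in $D$. Then $u_\eta^\pm$ are the Fourier coefficients of $u(\cdot,\pm h)$. For $u,v\in H$, define
\begin{align*}
e_\omega(u,v)&=\int_{\Omega_h\setminus D}\bigl[(\nabla u+\ii\omega u\nabla\phi)\cdot(\nabla\bar v-\ii\omega\bar v\nabla\phi)-k_m^2u\bar v\bigr]+|Y|\sum_{\pm}\sum_{\eta\in\Lambda^*}\gamma_\eta u_\eta^\pm\overline{v_\eta^\pm},\\
a^\lin_\omega(u,v)&=(\nabla u,\nabla v)_D-k_b^2(u,v)_D+\delta e_\omega(u,v).
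\end{align*}
Integration by parts against $e^{-\ii\omega\phi}\bar v$ shows that \eqref{eq:pde}--\eqref{eq:rayleigh} is equivalent to
\begin{equation}\label{eq:weak}
a^\lin_\omega(u,v)=k_b^2(\Ns[u],v)_D,\qquad v\in H.
\end{equation}
The form $e_\omega-e_0$ is compact, holomorphic in $\omega$, and of norm $\mathcal O(|\omega|)$. Since $H^1(D)\subset L^6(D)$, the map $\Ns:H^1(D)\to L^2(D)$ is a bounded real polynomial, and
\begin{equation}\label{eq:kerr}
\|\Ns[u]-\Ns[w]\|_{L^2(D_j)}\le C\bigl(\|u\|_{H^1(D_j)}^2+\|w\|_{H^1(D_j)}^2\bigr)\|u-w\|_{H^1(D_j)}.
\end{equation}

\subsection{Reflection symmetry}

Let $R_\ell x=(-x_\ell,x_d)$.

\begin{assumption}[Reflection symmetry]\label{ass}
We have $a=0$, $R_\ell D=D$, and $\sigma_D\circ R_\ell=\sigma_D$.
\end{assumption}

Under this assumption, $R_\ell D_j=D_{\pi(j)}$ for an involution $\pi$ with $n_{\rm f}$ fixed points and $n$ reflected pairs. The subscripts $\sym$ and $\ant$ denote functions with $u\circ R_\ell=\pm u$ and vectors with $q_{\pi(j)}=\pm q_j$. Equation \eqref{eq:weak} is invariant under $R_\ell$ and odd in $u$. Hence, if $u$ has one parity, the equation holds automatically for test functions of the opposite parity. By a \emph{class} $\mathcal H$ we mean the space $H$ or, under Assumption~\ref{ass}, one of $H_\sym$ and $H_\ant$.

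An antisymmetric function has zero mean in $x_\ell$. Therefore $u_0^\pm=0$, and
\begin{equation}\label{eq:poincare}
\int_Y|\nabla u(\cdot,x_d)|^2\ge\frac{\omega_\sw^2}{c_m^2}\int_Y|u(\cdot,x_d)|^2\qquad\text{for a.e. }x_d .
\end{equation}

\subsection{Capacitance matrix}

We next eliminate the exterior field. For antisymmetric fields, this can be done uniformly up to the threshold.

\begin{lemma}[Elimination of the exterior field]\label{lem:dtn}
\emph{(i)} There is $\omega_0\in(0,\omega_\sw)$ such that, for $|\omega|\le\omega_0$, each $u\in H^1(D)$ has a unique extension $\mathcal L_\omega u\in H$ with $e_\omega(\mathcal L_\omega u,v)=0$ for all $v\in H$ vanishing on $D$. The operator $\mathcal L_\omega$ and the form $T_\omega(u,v)=e_\omega(\mathcal L_\omega u,\mathcal L_0v)$ are bounded and holomorphic in $\omega$.

\emph{(ii)} Under Assumption~\ref{ass}, the same construction is possible among antisymmetric functions for all $\omega\in[0,\omega_\sw)$, continuously in $\omega$. The form $T_\omega$ is then Hermitian and real on real functions, and $|T_\omega(u,v)|\le C\|u\|_1\|v\|_1$ with $C$ independent of $\omega$.
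\end{lemma}

\begin{proof}
By the Poincar\'e inequality, $e_0$ is coercive on the functions vanishing on $D$. So is $e_\omega$ for small $\omega$, and (i) follows from the Lax--Milgram lemma.

For (ii), continue $v\in H_\ant$ to $\Omega$ by \eqref{eq:rayleigh}. A termwise computation gives
\[
e_\omega(v,v)=\int_{\Omega\setminus D}\bigl(|\nabla v|^2-k_m^2|v|^2\bigr).
\]
If $v=0$ on $D$, this is at least $(1-\omega^2/\omega_\sw^2)\int_\Omega|\nabla v|^2$ by \eqref{eq:poincare}. Thus $\mathcal L_\omega u$ exists and minimizes $e_\omega$ among the antisymmetric extensions of $u$. For general $v$, \eqref{eq:poincare} gives $e_\omega(v,v)\ge-\|\nabla v\|_{L^2(D)}^2$. Since $0<\gamma_\eta\le|\eta|$ for $\eta\ne0$, we obtain
\[
-\|u\|_1^2\le T_\omega(u,u)\le e_\omega(\mathcal L_0u,\mathcal L_0u)\le e_0(\mathcal L_0u,\mathcal L_0u)\le C\|u\|_1^2 .
\]
Polarization gives the uniform bound, and reality follows from $\gamma_{-\eta}=\gamma_\eta\in\R$.
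\end{proof}

In both cases, \eqref{eq:weak} is equivalent to $u=\mathcal L_\omega(u|_D)$ together with
\begin{equation}\label{eq:interior}
(\nabla u,\nabla v)_D-k_b^2(u+\Ns[u],v)_D+\delta T_\omega(u,v)=0
\end{equation}
for all $v\in H^1(D)$, taken antisymmetric in case (ii).

Let $P_j$ be the bounded periodic function on $\Omega$ that equals $\chi_{D_j}$ on $D$ and is harmonic outside $\overline D$. The capacitance matrix is
\[
C^0_{ij}=T_0(\chi_{D_j},\chi_{D_i})=\int_{\Omega\setminus D}\nabla P_i\cdot\nabla P_j .
\]
It is real, symmetric and positive semidefinite, with kernel $\C\mathbf 1$. Under Assumption~\ref{ass}, $C^0$ and $V$ commute with $\pi$. The \emph{capacitance eigenvalues} of a class are the eigenvalues of $C^0p=\lambda Vp$ in that class. The numbers of positive ones are $N-1$, $n_{\rm f}+n-1$ and $n$ for $H$, $H_\sym$ and $H_\ant$, respectively. We denote the antisymmetric ones by $\lambda_1^\ant\le\dots\le\lambda_n^\ant$.

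\begin{remark}[Forced multiplicity]\label{rem:C4}
Let $d=3$, and let $D$ be invariant under the quarter turn about the $x_3$-axis. The induced permutation commutes with $C^0$ and $V$, and its square is $\pi$. Thus it acts on each real antisymmetric eigenspace with square $-I$, and every $\lambda_j^\ant$ has even multiplicity.
\end{remark}

\section{Subwavelength resonances in general configurations}\label{sec:general}

\subsection{Global continuation}

Fix a class $\mathcal H$. We write $u=tU$ with $\|U\|_H=1$, call $t$ the \emph{amplitude}, and denote by $[U]$ the complex line through $U$.

\begin{definition}[Branches]
Let $\mathscr S$ be the set of triples $(t,\omega,[U])$ with $t\ge0$, $0<|\omega|<\omega_\sw$, $U\in\mathcal H$, $\|U\|_H=1$, and
\begin{equation}\label{eq:normalized}
a^\lin_\omega(U,v)=t^2k_b^2(\Ns[U],v)_D,\qquad v\in H .
\end{equation}
Its points with $t=0$ are the linear resonances. A \emph{branch} is a connected component of $\mathscr S$ that contains a linear resonance. A point of $\mathscr S$ is \emph{nondegenerate} if the real linearization of \eqref{eq:normalized} with respect to $(\omega,[U])$ is invertible.
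\end{definition}

The form $a^\lin_\omega$ defines a holomorphic family of Fredholm operators on $\mathcal H$. Near a linear resonance $\omega_*$, eliminate a subspace of finite codimension on which the form is invertible. The order of the zero at $\omega_*$ of the determinant of the resulting Schur complement does not depend on the subspace. It is the algebraic \emph{multiplicity} of $\omega_*$ \cite{GS}. In the next proof, the points of $\mathscr S$ of a given amplitude become the zeros of a section of a vector bundle, and their \emph{index} is understood in the sense of Lemma~\ref{lem:index}.

\begin{theorem}[Global continuation of linear resonances]\label{thm:global}
Let $\delta>0$, $\sigma\in\R^N$ and the class $\mathcal H$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item Every branch is path-connected. Either it contains resonances of every amplitude $t>0$, or the supremum of $|\omega|$ on it is $\omega_\sw$.
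\item Let $\mathscr C$ be a finite union of branches and $t_1\ge0$. Suppose that $\sup|\omega|<\omega_\sw$ on $\mathscr C\cap\{t\le t_1\}$. Then $\mathscr C\cap\{t=t_1\}$ is compact, and its index equals the total multiplicity $m(\mathscr C)$ of the linear resonances in $\mathscr C$. If its points are nondegenerate, there are at least $m(\mathscr C)$ of them.
\item If $\mathcal H=H_\ant$, a branch through a positive frequency consists of BICs.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1}{Reduction to a projective space}
Equip $H$ with the equivalent inner product
\[
\langle u,v\rangle=(\nabla u,\nabla v)_D+(u,v)_D+\delta e_0(u,v),
\]
and define
\[
\langle K(\omega)U,v\rangle=(1+k_b^2)(U,v)_D-\delta(e_\omega-e_0)(U,v),\qquad
\langle G(U),v\rangle=\frac{(\Ns[U],v)_D}{\|U\|_H^2},
\]
with $G(0)=0$. Both maps preserve $\mathcal H$, and $G(cU)=cG(U)$ for $c\in\C$. Equation \eqref{eq:normalized} takes the following form, in which $U$ need no longer be normalized:
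\[
U=\mathcal A(t,\omega,U):=K(\omega)U+t^2k_b^2G(U).
\]
The operators $K(\omega)$ are compact and holomorphic in $\omega$. The map $G$ is the composition of a compact linear map $L^2(D)\to H$ with $U\mapsto\Ns[U]/\|U\|_H^2$. The latter is real analytic away from zero. It is homogeneous of degree one and has bounded derivative on the unit sphere, so it is globally Lipschitz.

Fix $t_1$ and $\rho<\omega_\sw$. By compactness, there is an orthogonal projection $\mathcal P$ of finite rank $l$ in $\mathcal H$ such that $(I-\mathcal P)\mathcal A(t,\omega,\cdot)$ has Lipschitz constant at most $1/2$ for $|t|\le t_1+1$ and $|\omega|\le\rho$. For every $\xi\in\mathcal P\mathcal H\simeq\C^l$, the equation
\[
\psi=(I-\mathcal P)\mathcal A(t,\omega,\xi+\psi)
\]
therefore has a unique solution $\psi(t,\omega,\xi)$. By uniqueness, $\psi$ is homogeneous of degree one in $\xi$ under complex scalars. By the implicit function theorem, it is real analytic for $\xi\neq0$. The remaining equation is
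\[
f(t,\omega,\xi):=\xi-\mathcal P\mathcal A\bigl(t,\omega,\xi+\psi(t,\omega,\xi)\bigr)=0 .
\]

Since $f(t,\omega,c\xi)=cf(t,\omega,\xi)$, the map $f(t,\cdot,\cdot)$ is a section of the bundle $\operatorname{Hom}(\mathscr L,\C^l)$ over $\{|\omega|<\rho\}\times\C\mathbb P^{l-1}$, where $\mathscr L$ is the tautological line bundle. The rank of this bundle and the dimension of its base are both $l$ over $\C$. In the range considered, $[\xi]\mapsto[\xi+\psi]$ identifies the zeros of $f$ having $t\ge0$ and $\omega\ne0$ homeomorphically with $\mathscr S$. Nondegenerate points correspond to transverse zeros. At $t=0$, we have $f=\mathcal M(\omega)\xi$, where $\mathcal M$ is the holomorphic Schur complement.

In particular, $\mathscr S$ is locally a semianalytic set. By Lemma~\ref{lem:analytic}, it is locally path-connected. Its components are thus open, closed and path-connected.

\step{2}{Separation from zero frequency}
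We claim that no sequence in $\mathscr S$ has $t$ bounded and $\omega\to0$. Otherwise, the compactness of $\C\mathbb P^{l-1}$ and the continuity of $\psi$ give a subsequence along which $U$ converges in $H$, after a choice of phases. The limit $U_*$ has norm one and satisfies $a_0^\lin(U_*,U_*)=0$. Hence it is a nonzero constant.

Testing \eqref{eq:normalized} with $v=1$ gives $e_\omega(U,1)=\mathcal O(\omega^2)$, that is,
\[
\int_{\Omega_h\setminus D}\nabla U\cdot\nabla\phi+\tau|Y|(U_0^++U_0^-)=\mathcal O(\omega).
\]
In the limit, $2\tau|Y|U_*=0$, a contradiction. In particular, $\det\mathcal M$ does not vanish identically, and the linear resonant frequencies are isolated.

\step{3}{Computation of the index}
Let $\mathscr C$ be as in (ii), and choose $\rho$ larger than the supremum in the hypothesis. By Steps 1 and 2, $\mathscr C\cap\{t\le t_1\}$ is compact and relatively open in the zero set of $f$. It therefore has a relatively compact neighbourhood, relative to $0\le t\le t_1$, whose closure contains no other zero. By Lemma~\ref{lem:index}, the index at $t=t_1$ equals the index at $t=0$.

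The slice at $t=0$ is a finite union of sets $\{\omega_*\}\times\mathbb P(\ker\mathcal M(\omega_*))$. Fix one, and let $\Delta$ be a small disc about $\omega_*$. For a constant matrix $A$, consider the section $(\mathcal M(\omega)+A)\xi$ over $\Delta\times\C\mathbb P^{l-1}$. For small $A$, it has the same index as $\mathcal M(\omega)\xi$. The map $A\mapsto A\xi$ is onto, so by Sard's theorem we may choose $A$ such that all zeros are transverse. Each of them has sign $+1$, because the section is holomorphic.

Transversality at $(\omega,[\xi])$ means that
\[
\operatorname{Ran}(\mathcal M(\omega)+A)+\C\,\mathcal M'(\omega)\xi=\C^l .
\]
This forces the kernel of $\mathcal M(\omega)+A$ to be the line $[\xi]$, and $\det(\mathcal M+A)$ to have a simple zero at $\omega$. The index is thus the number of zeros of $\det(\mathcal M+A)$ in $\Delta$. By Rouch\'e's theorem, it is the multiplicity of $\omega_*$.

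Summing over $\omega_*$ proves (ii), since a transverse zero has index $\pm1$. As $m(\mathscr C)\ge1$, the slice at $t_1$ is not empty. This also proves (i).

\step{4}{Reality of antisymmetric frequencies}
Let $(t,\omega,[U])\in\mathscr S$ with $U\in H_\ant$. Then $U_0^\pm=0$, and $\re\gamma_\eta>0$ for $\eta\ne0$. The continuation \eqref{eq:rayleigh} therefore belongs to $H^1(\Omega)$. Testing the equation on $\Omega$ with $U$ gives
\[
\int_D|\nabla U|^2+\delta\int_{\Omega\setminus D}|\nabla U|^2=\omega^2\Bigl(c_b^{-2}\int_D(|U|^2+t^2\sigma_D|U|^4)+\delta c_m^{-2}\int_{\Omega\setminus D}|U|^2\Bigr).
\]
The left side is positive and the bracket is real. Hence $\omega^2\in\R\setminus\{0\}$. By connectedness, a branch that meets the positive axis stays on it.
\end{proof}

\subsection{Nonlinear subwavelength resonances of arbitrary amplitude}

For positive Kerr coefficients and high contrast, we now exclude the second alternative. The main point is to treat infinite amplitude as a regular endpoint of the parameter range.

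\begin{theorem}[Continuation to all amplitudes]\label{thm:all}
Suppose that all $\sigma_j>0$. Let $\lambda_1,\dots,\lambda_m$ be the positive capacitance eigenvalues of a class $\mathcal H$, repeated with multiplicity. There are $M,C,\delta_0>0$, with $M^{-2}<\lambda_j<M^2$, such that the following holds for $\delta<\delta_0$.
\begin{enumerate}[label=(\roman*)]
\item Every branch through a linear resonance with $|\hat\omega|<M$ contains resonances of every amplitude. On such a branch, $|\hat\omega|\sqrt{1+t^2}<M$, and $U|_D=u_q+z$ satisfies
\begin{equation}\label{eq:uniform}
\|z\|_1\le C\delta,\qquad \bigl\|C^0q-\hat\omega^2V(q+t^2\sigma|q|^2q)\bigr\|\le C\sqrt\delta .
\end{equation}
\item The linear resonances with $|\hat\omega|<M$ and $\re\hat\omega>1/M$ have total multiplicity $m$. Their scaled frequencies $\hat\omega$ tend to $\sqrt{\lambda_1},\dots,\sqrt{\lambda_m}$ as $\delta\to0$. The union of the branches through them satisfies $\sqrt{1+t^2}\,\re\hat\omega>1/M$, and it has index $m$ at every amplitude.
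\end{enumerate}
\end{theorem}

\begin{proof}
Set $\zeta=\hat\omega\sqrt{1+t^2}$ and $\vartheta=t^2/(1+t^2)\in[0,1)$. By Lemma~\ref{lem:dtn}(i), there is $c_0\in(0,1)$ such that every point of $\mathscr S$ with $|\omega|\le\omega_0$ and $\|z\|_1\le c_0$ satisfies $c_0\le\|q\|\le1/c_0$.

\step{1}{The limiting problem}
Let $Z$ be the set of $\zeta\neq0$ for which
\begin{equation}\label{eq:limit}
C^0q=\zeta^2Wq,\qquad W=\operatorname{diag}\bigl(|D_j|(1-\vartheta+\vartheta\sigma_j|q_j|^2)\bigr),
\end{equation}
has a solution with $\vartheta\in[0,1]$ and $c_0\le\|q\|\le1/c_0$. The quantity $q^*Wq$ is bounded below by a positive constant. Hence $\zeta^2=q^*C^0q/q^*Wq$ is positive and bounded above.

Moreover, $\mathbf 1^\top Wq=0$. If a sequence in $Z$ tended to zero, a limit of the corresponding vectors $q$ would be $c\mathbf 1$ with $c\ne0$. This would give $c\operatorname{tr}W=0$, which is impossible. We can therefore choose $M$ with $Z\subset\{\zeta\in\R:2/M\le|\zeta|\le M/2\}$. Note that $\sqrt{\lambda_j}\in Z$.

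\step{2}{Confinement of the branches}
Consider a point of $\mathscr S$ with $|\zeta|\le M$. Then $|\omega|\le c_bM\sqrt\delta\le\omega_0$ for small $\delta$, and \eqref{eq:interior} becomes
\[
(\nabla z,\nabla v)_D=\delta\bigl[\zeta^2\bigl((1-\vartheta)U+\vartheta\Ns[U],v\bigr)_D-T_\omega(U,v)\bigr].
\]
The bracket is bounded by $C\|v\|_1$, uniformly in $t$. Taking $v=z$ gives $\|z\|_1\le C\delta$. Taking $v=\chi_{D_j}$, and using \eqref{eq:kerr} and $T_\omega=T_0+\mathcal O(\sqrt\delta)$, gives \eqref{eq:limit} up to an error $\mathcal O(\sqrt\delta)$. This is \eqref{eq:uniform}.

By compactness in $(\vartheta,q,\zeta)$, the distance from $\zeta$ to $Z\cup\{0\}$ tends to zero with $\delta$, uniformly in $t$. For small $\delta$, there is thus no point of $\mathscr S$ with $|\zeta|=M$, and none with $|\zeta|\le M$ and $\re\zeta=1/M$. A branch cannot cross these curves. Theorem~\ref{thm:global} now gives (i).

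\step{3}{The linear count}
At $t=0$ and for $|\hat\omega|\le M$, eliminate first the exterior field and then $z$. The Schur complement on the vectors of the class is $\delta\bigl(C^0-\hat\omega^2V+\mathcal O(\sqrt\delta)\bigr)$, and it is holomorphic in $\hat\omega$. Rouch\'e's theorem gives the assertions on the linear resonances. The rest of (ii) follows from Step 2 and Theorem~\ref{thm:global}(ii).
\end{proof}

\begin{remark}[Comparison with the local branches]
Near a simple positive capacitance mode, local uniqueness identifies these branches with those of \cite[Theorem~3.2]{AG}, so the expansions found there describe their initial part. Part (i) also covers the resonance of order $\delta$ attached to the zero eigenvalue \cite[Remark~3.4]{AG}. Hence both classes of \cite[Theorem~4.2]{AG} extend to all amplitudes when all $\sigma_j>0$.
\end{remark}

\section{Bound states in the continuum in symmetric configurations}\label{sec:sym}

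Assumption~\ref{ass} holds throughout this section. We set $\lambda=\hat\omega^2$ and $\lambda_\sw=\omega_\sw^2/(c_b^2\delta)$.

\subsection{Linear bound states in the continuum}

Let $\mathcal W$ be the space of real, periodic, antisymmetric functions in $H^1(\Omega)$. Define
\[
\mathcal E(u,v)=\frac1\delta\int_D\nabla u\cdot\nabla v+\int_{\Omega\setminus D}\nabla u\cdot\nabla v,\qquad
b(u,v)=\int_Duv+\delta\frac{c_b^2}{c_m^2}\int_{\Omega\setminus D}uv .
\]
We call $\mathcal E(u)=\mathcal E(u,u)$ the \emph{energy}, and we write $b(u)=b(u,u)$. By \eqref{eq:poincare}, $\mathcal E$ is an equivalent inner product on $\mathcal W$. The real antisymmetric BICs are exactly the nonzero solutions $u\in\mathcal W$ of
\begin{equation}\label{eq:strip}
\mathcal E(u,v)=\lambda\bigl[b(u,v)+(\sigma_Du^3,v)_D\bigr],\qquad v\in\mathcal W,
\end{equation}
with $0<\lambda<\lambda_\sw$. Let $B$ be the self-adjoint operator on $\mathcal W$ given by $\mathcal E(Bu,v)=b(u,v)$.

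\begin{lemma}[Linear BICs at any contrast]\label{lem:linear}
For $\beta>1/\lambda_\sw$, the operator $\beta-B$ is the sum of a coercive and a compact operator. The spectrum of $B$ above $1/\lambda_\sw$ therefore consists of isolated eigenvalues $1/\lambda_1^\lin\ge1/\lambda_2^\lin\ge\cdots$ of finite multiplicity. If $\lambda_j^\ant<\lambda_\sw$, then $\lambda_j^\lin$ exists and $\lambda_j^\lin\le\lambda_j^\ant$.
\end{lemma}

\begin{proof}
The part of $b$ coming from $\Omega_h$ is compact. By \eqref{eq:poincare}, the remaining part is at most $\mathcal E/\lambda_\sw$. For $q\in\R^N_\ant$, the function $u=\sum_jq_jP_j$ belongs to $\mathcal W$ and satisfies $\mathcal E(u)=q^\top C^0q$ and $b(u)\ge q^\top Vq$. The last assertion follows from the max--min principle.
\end{proof}

\subsection{Nonlinear bound states of prescribed energy}

Set
\[
S_\pm=\sup_{U\in\mathcal W,\ \mathcal E(U)=1}\int_D\max(\pm\sigma_D,0)\,U^4 .
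\]
By \eqref{eq:poincare} and the Sobolev inequality, these constants are finite, and they are bounded uniformly for $\delta\le1$.

\begin{theorem}[Multiplicity without simplicity]\label{thm:energy}
Let $\delta>0$ and $\sigma$ be arbitrary. Suppose that $\lambda_m^\lin$ exists, and let $E>0$ satisfy
\begin{equation}\label{eq:range}
S_-E<\frac1{\lambda_m^\lin}-\frac1{\lambda_\sw}.
\end{equation}
Then there are real antisymmetric BICs $(\omega_j,u_j)$, $1\le j\le m$, with $u_i\neq\pm u_j$ for $i\ne j$, such that
\begin{equation}\label{eq:freq}
\mathcal E(u_j)=E,\qquad -S_-E\le\frac1{\hat\omega_j^2}-\frac1{\lambda_j^\lin}\le S_+E .
\end{equation}
For small $E$, they can be chosen so that $\omega_j$ and $E^{-1/2}u_j$ are real analytic functions of $E^{1/l}$, up to $E=0$, for some integer $l\ge1$.

In particular, if \eqref{eq:contrast} holds and all $\sigma_j\ge0$, there are at least $n$ pairs of real BICs of every energy $E>0$.
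\end{theorem}

\begin{proof}
\step{1}{Minimax levels}
On the sphere $\{\mathcal E(U)=1\}$, consider the bounded even functional
\[
F_E(U)=b(U)+\frac E2\int_D\sigma_DU^4 .
\]
Let $c_j(E)$ be its minimax levels from Lemma~\ref{lem:LS}, and put $\beta_j=1/\lambda_j^\lin$. The unit sphere of the span of the first $j$ eigenvectors of $B$ has genus $j$. Every set of genus at least $j$ meets the orthogonal complement of the first $j-1$ eigenvectors. Hence $c_j(0)=\beta_j$, and
\[
\beta_j-\tfrac12S_-E\le c_j(E)\le\beta_j+\tfrac12S_+E .
\]

\step{2}{Compactness}
Define the compact map $\Gamma$ by $\mathcal E(\Gamma(U),v)=(\sigma_DU^3,v)_D$. A Palais--Smale sequence $U_i$ at the level $c_j(E)$, $j\le m$, satisfies
\[
(\beta^{(i)}-B)U_i=E\,\Gamma(U_i)+o(1),\qquad \beta^{(i)}=F_E(U_i)+\frac E2\int_D\sigma_DU_i^4 .
\]
Along a subsequence, $\beta^{(i)}\to\beta\in[\beta_j-S_-E,\beta_j+S_+E]$. By \eqref{eq:range}, $\beta>1/\lambda_\sw$. Lemma~\ref{lem:linear} and the compactness of $\Gamma$ then give a convergent subsequence of $U_i$.

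Lemma~\ref{lem:LS} now yields $m$ distinct pairs of critical points $\pm U_j$. They satisfy $(\beta-B)U_j=E\,\Gamma(U_j)$, with $\beta$ in the interval above. Thus $u_j=\sqrt E\,U_j$ solves \eqref{eq:strip} with $\lambda=1/\beta\in(0,\lambda_\sw)$, and \eqref{eq:freq} holds. If all $\sigma_j\ge0$, then $S_-=0$. In that case the last assertion follows from Lemma~\ref{lem:linear}.

\step{3}{Selection of curves}
Let $\beta_*$ be one of the eigenvalues, occurring $m_*$ times among $\beta_1,\dots,\beta_m$. Write $U=\xi+\psi$, with $\xi\in\ker(\beta_*-B)$ and $\psi$ orthogonal to this kernel. For $|E|$ and $|\beta-\beta_*|$ small and $\mathcal E(\xi)<2$, the orthogonal component of $(\beta-B)U=E\,\Gamma(U)$ has a unique solution with $\mathcal E(\psi)\le2$, by contraction. This solution is analytic in $(E,\beta,\xi)$. The normalized solutions near $\beta_*$ are therefore described by finitely many analytic equations in $(E,\beta,\xi)$.

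Consider the tuples formed by a small $E>0$ and $m_*$ such solutions $(\beta,\xi)$, pairwise distinct up to the sign of $\xi$, with $-S_-E\le\beta-\beta_*\le S_+E$. They form a bounded semianalytic set. By Step 2, its closure meets $E=0$. The curve selection lemma (Lemma~\ref{lem:analytic}) gives an analytic curve of such tuples, parametrized by $s>0$ and extending analytically to $s=0$, with $E(0)=0$. After an analytic change of parameter, $E=s^l$. Curves issued from different eigenvalues are distinct for small $E$. Taking a common multiple of the exponents $l$ completes the proof.
\end{proof}

\begin{remark}[Optimality of the count]
If $\lambda_j^\lin$ is simple, the implicit function theorem gives exactly one pair of real antisymmetric BICs near this frequency for each small energy. The number $m$ can therefore not be increased in general.
\end{remark}

\subsection{Nonlinear bound states of prescribed frequency}

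We now suppose that all $\sigma_j\neq0$. Let $D_+$ be the union of the resonators with $\sigma_j>0$, and let $n_\pm$ be the numbers of reflected pairs with $\pm\sigma_j>0$. Let $\mu>0$ be the minimum of $\|\nabla z\|_{L^2(D)}^2/\|z\|_{L^2(D)}^2$ over the antisymmetric $z\in\mathcal Z\setminus\{0\}$. Fix any $\omega_\sharp>0$ such that
\[
\omega_\sharp\le\omega_\sw,\qquad \omega_\sharp<c_b\sqrt\mu .
\]
Thus $(0,\omega_\sharp)$ can be the whole range $(0,\omega_\sw)$ whenever the resonators have no positive antisymmetric Neumann frequency up to $\omega_\sw$. Let $m(\omega)$ be the number of indices $j$ with $\lambda_j^\lin<\hat\omega^2$.

\begin{theorem}[The number of BICs at a given frequency]\label{thm:count}
There are $r,C_1,\lambda_\star,\delta_0>0$ such that the following holds for all $\delta<\delta_0$ and $\omega\in(0,\omega_\sharp)$. Call an antisymmetric BIC \emph{moderate} if $k_b\|u\|_{H^1(D_+)}\le r$. Let $\mathfrak n(\omega)$ be the number of pairs $\pm u$ of real moderate BICs of frequency $\omega$.
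\begin{enumerate}[label=(\roman*)]
\item Every moderate BIC, real or complex, satisfies
\[
k_b\|u\|_{H^1(D_+)}\le C_1\sqrt\delta\le r/2,\qquad \|u\|_1\le C_1(1+\hat\omega^{-1}),\qquad \|z\|_1\le C_1\delta\|q\|,
\]
where $u|_D=u_q+z$.
\item We have $\mathfrak n(\omega)\le(3^n-1)/2$. If $\hat\omega^2$ is none of the $\lambda_j^\lin$, then $\mathfrak n(\omega)\ge|m(\omega)-n_+|$.
\item If $\hat\omega^2\ge\lambda_\star$, then $\mathfrak n(\omega)=(3^{n_-}-1)/2$. The real moderate BICs correspond bijectively to the nonzero $q^*\in\R^N_\ant$ with $q^*+\sigma(q^*)^3=0$, and $\|u-u_{q^*}\|_1=\mathcal O(\hat\omega^{-2})$.
\item If $D_+\neq\emptyset$, there are infinitely many real antisymmetric BICs of frequency $\omega$ that are not moderate.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $k=k_b$, so that $k^2=\delta\lambda<\mu$, and take $\delta\le1$. Constants are independent of $\delta$ and $\omega$, except in Step 5. Let $X$ be the space of real antisymmetric functions in $H^1(D)$. By the choice of $\omega_\sharp$,
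\begin{equation}\label{eq:coercive}
\|\nabla z\|_{L^2(D)}^2-k^2\|z\|_{L^2(D)}^2\ge c\|z\|_1^2\qquad\text{for antisymmetric }z\in\mathcal Z .
\end{equation}
By Lemma~\ref{lem:dtn}(ii), for small $\delta$ the form
\[
Q_\omega(u,v)=(\nabla u,\nabla v)_D-k^2(u,v)_D+\delta T_\omega(u,v)
\]
is coercive on $X\cap\mathcal Z$, which has codimension $n$ in $X$. The form $\delta(\mathcal E-\lambda b)$ is coercive on the functions of $\mathcal W$ that vanish on $D$, and eliminating them gives $Q_\omega$. Hence $Q_\omega$ has negative index $m(\omega)\le n$, and it is nondegenerate unless $\lambda$ is one of the $\lambda_j^\lin$.

\step{1}{The amplitude gap}
Let $u$ be moderate. Test \eqref{eq:interior} with $z$ and take real parts. Since $\Ns[u_q]\in\mathcal X$, \eqref{eq:coercive} gives
\[
c\|z\|_1^2\le k^2\re(\Ns[u]-\Ns[u_q],z)_D+C\delta(\|q\|+\|z\|_1)\|z\|_1 .
\]
The resonators with $\sigma_j<0$ contribute nonpositively to the first term, because $w\mapsto|w|^2w$ is the gradient of a convex function. By \eqref{eq:kerr}, the others contribute at most $Cr^2\|z\|_1^2$. We fix $r$ with $Cr^2\le c/2$. For small $\delta$, we obtain $\|z\|_1\le C\delta\|q\|$.

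Next, test \eqref{eq:interior} with $\chi_{D_j}-\chi_{D_{\pi(j)}}$, divide by $k^2$, and use \eqref{eq:kerr}. This gives
\[
\bigl|q_j+\sigma_j|q_j|^2q_j\bigr|\le C(\delta\|q\|^2+\lambda^{-1})\|q\|,
\]
which holds trivially for fixed indices, where $q_j=0$. Choosing $j$ with $|q_j|=\|q\|$ shows that $\|q\|^2\le C(1+\lambda^{-1})$ for small $\delta$. Since $\delta\le\mu/\lambda$, it follows that
\begin{equation}\label{eq:almost}
\bigl|q_j+\sigma_j|q_j|^2q_j\bigr|\le C\|q\|/\lambda .
\end{equation}

If $\sigma_j>0$, then $|q_j|\le C\lambda^{-1/2}$. Indeed, this follows from the bound on $\|q\|$ when $\lambda\le1$, and from \eqref{eq:almost} when $\lambda\ge1$. Also $\|z\|_1\le C\delta(1+\lambda^{-1/2})\le C\lambda^{-1/2}$. Multiplying by $k=\sqrt{\delta\lambda}$ proves (i).

\step{2}{Large scaled frequencies}
Split the test function $v\in X$ as $v'+v''$, with $v'\in\mathcal X$ and $v''\in\mathcal Z$, and divide the equation for $v'$ by $k^2$. For real $u$, \eqref{eq:interior} becomes $\mathcal G_0(u)+\mathcal G_1u=0$, where
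\begin{align*}
\mathcal G_0(u)v&=(\nabla u,\nabla v'')_D-k^2(u+\sigma_Du^3,v'')_D-(u+\sigma_Du^3,v')_D,\\
(\mathcal G_1u)v&=\delta T_\omega(u,v'')+\lambda^{-1}T_\omega(u,v').
\end{align*}
The linear map $\mathcal G_1$ has norm at most $C/\lambda$.

There are exactly $3^{n_-}$ vectors $q^*\in\R^N_\ant$ with $q^*+\sigma(q^*)^3=0$, and each satisfies $\mathcal G_0(u_{q^*})=0$. The function $1+3\sigma_Du_{q^*}^2$ is constant on each resonator, with values in $\{1,-2\}$. Hence $D\mathcal G_0(u_{q^*})$ is block diagonal. Its block on $X\cap\mathcal X$ is invertible and independent of $k$. Its block on $X\cap\mathcal Z$ is uniformly coercive by \eqref{eq:coercive}. Also, $D\mathcal G_0$ is Lipschitz on bounded sets, uniformly in $k$.

By the contraction principle, there are $\varrho>0$ and $\lambda_\star\ge1$ with the following property. For $\lambda\ge\lambda_\star$, the balls of radius $\varrho$ about the functions $u_{q^*}$ are disjoint, and each contains exactly one solution, at distance $\mathcal O(1/\lambda)$ from its centre. For $q^*=0$ this solution is zero. Since $u_{q^*}=0$ on $D_+$, these solutions are moderate once $\lambda_\star$ is large. Conversely, by (i) and \eqref{eq:almost}, every real moderate BIC lies in one of the balls once $\lambda_\star$ is large. This proves (iii).

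We also take $\lambda_\star$ larger than all the $\lambda_j^\ant$. Then $m(\omega)=n$ for $\lambda\ge\lambda_\star$, by Lemma~\ref{lem:linear}. Since $n_-\le(3^{n_-}-1)/2\le(3^n-1)/2$, (ii) holds in this range.

\step{3}{The upper bound for $\lambda\le\lambda_\star$}
If $n=0$, (i) shows that there is no moderate BIC, so let $n\ge1$. The substitution $w=\sqrt\lambda\,u$ turns the real form of \eqref{eq:interior} into
\begin{equation}\label{eq:w}
(\nabla w,\nabla v)_D+\delta\bigl[T_\omega(w,v)-(\lambda w+\sigma_Dw^3,v)_D\bigr]=0,\qquad v\in X .
\end{equation}
Write $w=u_p+z$. By (i), moderate solutions satisfy $\|p\|<R$ and $\|z\|_1\le1$ for some constant $R$, if $\delta$ is small. Enlarge $R$ so that, for all $\lambda\le\lambda_\star$,
\begin{equation}\label{eq:dominant}
\bigl|((C^0-\lambda V)p)_j\bigr|+2\le|D_j||\sigma_j||p_j|^3\qquad\text{whenever }|p_j|=\|p\|\ge R .
\end{equation}

We now allow $w$ to be complex in \eqref{eq:w}, keeping the holomorphic term $w^3$. Let $p\in\C^N_\ant$ with $\|p\|<3R$. For small $\delta$, the contraction principle shows that the equations with $v\in X\cap\mathcal Z$ have a unique antisymmetric solution $z(p)\in\mathcal Z$ with $\|z(p)\|_1\le1$. This solution is $\mathcal O(\delta)$, holomorphic, odd, and real for real $p$. The remaining equations read $F(p)=0$, where $F(p)\in\C^N_\ant$ is defined by
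\[
p'\cdot F(p)=T_\omega(w,u_{p'})-(\lambda w+\sigma_Dw^3,u_{p'})_D,\qquad p'\in\R^N_\ant,\quad w=u_p+z(p).
\]
Since $\omega=\mathcal O(\sqrt\delta)$ in the present range,
\begin{equation}\label{eq:F}
F(p)=(C^0-\lambda V)p-V\sigma p^3+\mathcal O(\sqrt\delta).
\end{equation}
A real zero of $F$ with $\|p\|<R$ gives a solution with $k\|u\|_1=\sqrt\delta\|w\|_1\le r$. Thus the nonzero real zeros with $\|p\|<R$ correspond bijectively to the real moderate BICs.

The set $\{p\in\C^N_\ant:\|p\|<R\}$ is a polydisc of dimension $n$. By \eqref{eq:dominant} and \eqref{eq:F}, the linear homotopy from $F$ to $p\mapsto-V\sigma p^3$ has no zero on its boundary. Hence $F$ has degree $3^n$. By Lemma~\ref{lem:analytic}, it has at most $3^n$ zeros in the polydisc. One of them is $p=0$, so $\mathfrak n(\omega)\le(3^n-1)/2$.

\step{4}{The lower bound for $\lambda\le\lambda_\star$}
For real $p$ and $w=u_p+z(p)$, set
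\[
\Phi(p)=\frac1{2\delta}Q_\omega(w,w)-\frac14\int_D\sigma_Dw^4,\qquad
\Phi_0(p)=\frac12p\cdot(C^0-\lambda V)p-\frac14\sum_j|D_j|\sigma_jp_j^4 .
\]
The equation for $z(p)$ gives $\nabla\Phi=F$. The Hessian of $\Phi$ at zero is $\delta^{-1}$ times the Schur complement of $Q_\omega$ on $\R^N_\ant$. If $\lambda$ is none of the $\lambda_j^\lin$, this Hessian is therefore nondegenerate, with negative index $m=m(\omega)$.

By \eqref{eq:F}, $\Phi-\Phi_0=\mathcal O(\sqrt\delta)$ in $C^1$ on $\{\|p\|\le2R\}$. Let $\chi$ be a smooth even cutoff, equal to one for $\|p\|\le R$ and to zero for $\|p\|\ge2R$. Set $\widetilde\Phi=\Phi_0+\chi(\Phi-\Phi_0)$ on $\R^N_\ant$. By \eqref{eq:dominant}, $\widetilde\Phi$ has no critical point with $\|p\|\ge R$ when $\delta$ is small. Its gradient tends to infinity at infinity, so the Palais--Smale condition holds.

Apply Lemma~\ref{lem:BBF} to $\widetilde\Phi$. For $X^+$, take the positive subspace of the Hessian, which has codimension $m$. For $X^-$, take the vectors supported where $\sigma_j>0$; this space has dimension $n_+$, and $\widetilde\Phi$ is bounded above on it. We obtain at least $n_+-m$ pairs of nonzero critical points. The same argument for $-\widetilde\Phi$ gives at least $n_--(n-m)=m-n_+$ pairs. This completes the proof of (ii).

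\step{5}{Solutions above the gap}
Fix $\delta$ and $\omega$. The real solutions of \eqref{eq:interior} are the critical points on $X$ of
\[
J(u)=\frac12Q_\omega(u,u)-\frac{k^2}4\int_D\sigma_Du^4 .
\]
For small $\delta$,
\begin{equation}\label{eq:garding}
Q_\omega(u,u)\ge\tfrac12\|u\|_1^2-(\mu+1)\|u\|_{L^2(D)}^2 .
\end{equation}
Let $u_i$ be a Palais--Smale sequence. The identity $4J(u)-J'(u)u=Q_\omega(u,u)$ and \eqref{eq:garding} give $\|u_i\|_1^2\le C(1+\|u_i\|_{L^2(D)}^2)$. Since $\sigma_D$ is symmetric and constant on each resonator, $\operatorname{sgn}(\sigma_D)u_i$ belongs to $X$. Testing $J'(u_i)$ with it gives
\[
\int_D|\sigma_D|u_i^4\le C(1+\|u_i\|_1^2)\le C(1+\|u_i\|_{L^2(D)}^2).
\]
As no $\sigma_j$ vanishes, $u_i$ is bounded. Then \eqref{eq:garding} and the compact embedding of $X$ in $L^4(D)$ give a convergent subsequence.

Apply Lemma~\ref{lem:BBF} with $X^+=X\cap\mathcal Z$, and with $X^-$ any finite-dimensional space of functions in $X$ that vanish outside $D_+$. If $D_+\ne\emptyset$, the dimension of $X^-$ is arbitrary. So $J$ has infinitely many critical points. By (ii), only finitely many are moderate, which proves (iv).
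\end{proof}

The solutions in (iv) exist even when $n=0$. Their norm exceeds $r/k_b$, and the capacitance system does not describe them. The gap also shows where the global branches go.

\begin{corollary}[Frequency range of the BIC branches]\label{cor:ends}
Let all $\sigma_j\ne0$ and let $\delta$ be sufficiently small. Let $\mathscr C$ be an antisymmetric branch through a linear BIC of frequency $\omega_*<\omega_\sharp$. Then the frequencies on $\mathscr C$ cover $(0,\omega_*]$ or $[\omega_*,\omega_\sharp)$. The first case holds if all $\sigma_j>0$. The second holds if all $\sigma_j<0$, and then all antisymmetric BICs with $\omega<\omega_\sharp$ are bounded in $H^1(D)$, uniformly in $\delta$ and $\omega$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:global}(iii), the frequencies on $\mathscr C$ form an interval of $(0,\omega_\sw)$. Suppose that its supremum is less than $\omega_\sharp$. The continuous function $k_b\|tU\|_{H^1(D_+)}$ vanishes at $t=0$ and takes no value in $(r/2,r]$. Hence all BICs on $\mathscr C$ are moderate. Lemma~\ref{lem:dtn}(ii) and Theorem~\ref{thm:count}(i) give $t\le C_{\mathscr C}(1+\hat\omega^{-1})$. By Theorem~\ref{thm:global}(i), $t$ is unbounded, so $\inf\omega=0$.

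If all $\sigma_j>0$, we use $m(\omega)\le n$ and Lemma~\ref{lem:linear} to get $\hat\omega_*^2\le\lambda_n^\ant$. Theorem~\ref{thm:all}(i) then gives $\inf\omega=0$.

If all $\sigma_j<0$, the identity in Step 4 of the proof of Theorem~\ref{thm:global} gives $\mathcal E(u)\le\lambda b(u)$, with the forms extended to complex fields. By \eqref{eq:poincare}, $b\le C\mathcal E$ for $\delta\le1$. So $\lambda\ge1/C$, and the first case is excluded. Every antisymmetric BIC is now moderate, and the bound follows from Theorem~\ref{thm:count}(i).
\end{proof}

\section{Bound states in the continuum without symmetry protection}\label{sec:self}

We finally ask whether BICs must be antisymmetric. At small amplitude, the answer is inherited from the linear problem.

\begin{remark}[Small amplitudes]
Under Assumption~\ref{ass}, let $I\subset(0,\omega_\sw)$ be a compact set containing no frequency of a symmetric linear BIC. The imaginary part of $a_\omega^\lin(u,u)$ shows that every linear resonance with $\omega\in I$ is a BIC. Hence $a^\lin_\omega$ is uniformly invertible on $H_\sym$ for $\omega\in I$. The symmetric part $u_{\rm s}$ of a solution of \eqref{eq:weak} satisfies
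\[
a^\lin_\omega(u_{\rm s},v)=\tfrac12k_b^2\bigl(\Ns[u]-\Ns[-u\circ R_\ell],v\bigr)_D .
\]
By \eqref{eq:kerr}, $\|u_{\rm s}\|_H\le C\|u\|_H^2\|u_{\rm s}\|_H$. So all BICs of small amplitude with $\omega\in I$ are antisymmetric.
\end{remark}

At finite amplitude the situation is different. Let $s_j$ be the mean of $P_j$ over $Y\times\{h\}$, and let $s=(s_1,\dots,s_N)^\top$.

\begin{theorem}[BICs induced by the nonlinearity]\label{thm:self}
Let $a=0$ and let $\Omega\setminus\overline D$ be connected. Suppose that each $D_j$ is invariant under $x_d\mapsto-x_d$, and that the ratios $s_j/|D_j|$ are not all equal. Then there are nonempty open sets $\Sigma_+\subset(0,\infty)^N$ and $\Sigma_-\subset(-\infty,0)^N$, and $\delta_0>0$, with the following property. For all $\sigma\in\Sigma_+\cup\Sigma_-$ and $\delta<\delta_0$, there is a real BIC for which $\hat\omega$ and $\|u\|_1$ lie between fixed positive constants.

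If moreover $R_\ell D=D$, the same holds with sets $\Sigma_\pm$ that are relatively open in $\R^N_\sym$, and with a BIC that is symmetric under $R_\ell$.
\end{theorem}

\begin{proof}
For the last assertion, restrict all vectors and functions below to the symmetric class. Note that $s$ is then symmetric.

\step{1}{A nonradiating vector}
The maximum principle and Hopf's lemma give $s_j>0$, and $C^0_{ij}=-\int_{\partial D_i}\partial_\nu P_j|_+<0$ for $i\ne j$. Split the indices into two nonempty sets. In the symmetric case we take unions of $\pi$-orbits, which is possible since the ratios $s_j/|D_j|$ are constant on orbits but not all equal. Choose $p$ equal to a positive constant on the first set and to a negative constant on the second, with $s\cdot p=0$. Then $(C^0p)_j=\sum_iC^0_{ij}(p_i-p_j)$ has the strict sign of $p_j$. With $A=V^{-1}C^0$, this means that
\[
\kappa_j:=(Ap)_j/p_j>0,\qquad 1\le j\le N .
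\]

The linear functional $p\mapsto s\cdot Ap$ does not vanish identically on $s^\perp$. Otherwise $C^0V^{-1}s=cs$ for some $c$. Summing the components would give $c=0$, and then $V^{-1}s\in\R\mathbf 1$, contrary to the hypothesis. After a small perturbation of $p$ within $s^\perp$, we may therefore also assume that $s\cdot Ap\neq0$.

\step{2}{Nondegeneracy}
For $\lambda>0$, set $\sigma_j=(\kappa_j-\lambda)/p_j^2$. Then $(\lambda,p)$ solves
\begin{equation}\label{eq:dark}
Ap-\lambda p-\sigma p^3=0,\qquad s\cdot p=0 .
\end{equation}
Put $\Theta=A-3\operatorname{diag}(\kappa_j)$. At fixed $\sigma$, the derivative of this system is
\[
(\dot\lambda,\dot p)\mapsto\bigl((2\lambda+\Theta)\dot p-\dot\lambda p,\ s\cdot\dot p\bigr).
\]
It is invertible if $2\lambda+\Theta$ is invertible and $g(\lambda):=s\cdot(2\lambda+\Theta)^{-1}p\neq0$. Since $s\cdot p=0$ and $\Theta p=-2Ap$, we have
\[
g(\lambda)=\frac{s\cdot Ap}{2\lambda^2}+\mathcal O(\lambda^{-3})\qquad\text{as }\lambda\to\infty .
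\]
Thus $g$ is a nonzero rational function, and the derivative is invertible for all but finitely many $\lambda$. Choosing $\lambda<\min_j\kappa_j$ makes all $\sigma_j$ positive. Choosing $\lambda>\max_j\kappa_j$ makes them all negative.

\step{3}{Lifting}
Let $e^\circ_\omega$ be the form $e_\omega$ without its two terms with $\eta=0$. It is analytic in $\omega^2$, real for real $\omega^2$, and $e_0^\circ=e_0$. Define $\mathcal L^\circ_\omega$ and $T^\circ_\omega$ from it as in Lemma~\ref{lem:dtn}(i). Put $\omega^2=c_b^2\delta\lambda$. For real functions $w=u_p+z$ that are even in $x_d$, consider the system
\begin{align*}
(\nabla z,\nabla v)_D+\delta\bigl[T^\circ_\omega(w,v)-(\lambda w+\sigma_Dw^3,v)_D\bigr]&=0\qquad(v\in\mathcal Z\text{ real and even in }x_d),\\
T^\circ_\omega(w,v)-(\lambda w+\sigma_Dw^3,v)_D&=0\qquad(v\in\mathcal X\text{ real}),\\
(\mathcal L^\circ_\omega w)_0^+&=0 .
\end{align*}
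It is analytic in $(\delta,\sigma,\lambda,p,z)$. At $\delta=0$, it reduces to $z=0$ and \eqref{eq:dark}. Its derivative with respect to $(z,\lambda,p)$ is then block triangular, and it is invertible by Step 2. The implicit function theorem gives a solution for all small $\delta$ and all $\sigma$ near the chosen one.

The field $u=\lambda^{-1/2}\mathcal L^\circ_\omega w$ is real and even in $x_d$. By this symmetry, it satisfies \eqref{eq:weak}, with $e^\circ_\omega$ in place of $e_\omega$, for all test functions. The last equation and evenness give $u_0^+=u_0^-=0$. Hence $e_\omega(u,\cdot)=e^\circ_\omega(u,\cdot)$, and $u$ is a BIC.
\end{proof}

\begin{remark}
The condition on the ratios is easy to satisfy. Add to a fixed configuration a ball of small radius $\epsilon$ centred on the midplane, or a reflected pair of such balls. Comparison with radial harmonic functions gives $s_j\ge c\epsilon$ for the new resonators, so their ratio tends to infinity as $\epsilon\to0$. The other ratios are at most $1/|D_i|$.
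\end{remark}

\section{Concluding remarks}\label{sec:end}

The branches of \cite{AG} are the initial parts of global branches, which exist for every contrast and every multiplicity. The number of reflected pairs is a lower bound for the number of real BICs at all energies when the Kerr coefficients are nonnegative and \eqref{eq:contrast} holds. It is not an exact count at finite amplitude: there can be exponentially many moderate BICs, infinitely many large ones, and symmetric ones.

Several questions are not settled here. Different global branches may merge, and their fields need not be real. For radiating resonances, we obtain a count by index, which yields distinct solutions only under nondegeneracy. The upper bound in Theorem~\ref{thm:count} concerns real fields, and we do not know whether the lower bound there is attained for all values of $m(\omega)$ and $n_+$. It is also open whether a generic reflection-symmetric screen without midplane symmetry has only antisymmetric BICs of moderate amplitude.

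\appendix

\section{Auxiliary lemmas}\label{app}

We state the standard results used above.

\begin{lemma}[Index of a section; see {\cite[Chapter~5]{Hirsch}}]\label{lem:index}
Let $f$ be a continuous section of an oriented vector bundle over an oriented manifold whose dimension equals the rank. Let $O$ be open and relatively compact, with $f\ne0$ on $\partial O$. The signed number of zeros in $O$ of a sufficiently close smooth transverse section depends only on $f$ and its zero set in $O$. This \emph{index} is additive, and it vanishes if $f$ has no zero in $O$.

Let $f_t$, $0\le t\le t_1$, be a continuous family of sections. Let $O$ be a relatively open, relatively compact subset of the product of $[0,t_1]$ with the manifold, with no zero on its relative boundary. Then the index of $f_t$ in the slice $O_t$ does not depend on $t$.
\end{lemma}

\begin{lemma}[Analytic sets and maps]\label{lem:analytic}
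\emph{(i)} \cite{Loj} A semianalytic set $S$ is locally path-connected. If $x\in\overline S$, there is a real analytic curve $\gamma:(-1,1)\to\R^k$ with $\gamma(0)=x$ and $\gamma((0,1))\subset S$, where $\R^k$ is the ambient space.

\emph{(ii)} \cite[Chapter~9]{Lloyd} Let $O\subset\C^n$ be bounded and open, and let $F$ be a map into $\C^n$, holomorphic near $\overline O$ and without zeros on $\partial O$. Then the number of zeros of $F$ in $O$ is finite and at most the Brouwer degree $\deg(F,O,0)$.
\end{lemma}

\begin{lemma}[Lusternik--Schnirelmann; see \cite{R86,Szulkin}]\label{lem:LS}
Let $F$ be a bounded even $C^1$ functional on the unit sphere of an infinite-dimensional real Hilbert space. Set $c_j=\sup_A\min_AF$, where $A$ ranges over the compact symmetric subsets of the sphere of Krasnoselskii genus at least $j$. Suppose that the Palais--Smale condition holds at the levels $c_1,\dots,c_m$. Then there are critical points $U_1,\dots,U_m$ with $F(U_j)=c_j$ and $U_i\ne\pm U_j$ for $i\ne j$.
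\end{lemma}

\begin{lemma}[Bartolo--Benci--Fortunato {\cite[Theorem~2.4]{BBF}}]\label{lem:BBF}
Let $J$ be an even $C^1$ functional on a real Hilbert space, with $J(0)=0$, satisfying the Palais--Smale condition at positive levels. Let $X^+$ be a closed subspace of finite codimension and $X^-$ a subspace of finite dimension. Suppose that $J$ has a positive lower bound on some sphere of $X^+$ centred at zero, and that $J$ is bounded above on $X^-$. Then $J$ has at least $\dim X^--\operatorname{codim}X^+$ pairs of critical points with positive critical values.
\end{lemma}

\end{document}
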